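\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\sH}{\mathsf H}
\newcommand{\sR}{\mathsf R}
\newcommand{\sS}{\mathsf S}
\newcommand{\se}{\mathsf e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}

\begin{document}
\title{On the General Ericksen--Leslie System:\\
Sharp Conditions for Well-posedness and Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
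We determine the Leslie coefficients for which the local energy minimizers of
the penalized Ericksen--Leslie system on the three dimensional torus are stable.
First, we show that all these minimizers are constant. Next, we give explicit
inequalities that are necessary and sufficient for stability with parabolic
estimates in a critical norm, and we construct unstable nonlinear solutions when
they are reversed. Neither Parodi's relation nor energy dissipation is needed.
For the original system with a unit director, we obtain the corresponding
criterion and, under Leslie's dissipation inequality, the stability of
nonconstant local minimizers. Finally, in two dimensions we prove global
well-posedness of the penalized system for large data without a large viscosity.
\smallskip

\noindent\textbf{Keywords}: nematic liquid crystals, Ericksen--Leslie system,
Parodi's relation, stability, Ginzburg--Landau approximation.\\
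\textbf{AMS Subject Classification}: 35B35, 35B40, 35Q35, 76A15.
\end{abstract}

\section{Introduction}

A nematic liquid crystal flows like a fluid while its molecules keep a preferred
direction. The theory of Ericksen and Leslie describes it by a velocity $v$ and
a director $d$. For isotropic elasticity and no director inertia, the equations
on $\mathbb T^3=\mathbb R^3/\mathbb Z^3$ are
\begin{align}
&v_t+v\cdot\nabla v+\nabla P=\nabla\cdot(\sigma-\nabla d\odot\nabla d),
\qquad\nabla\cdot v=0,\label{e1}\\
&\gamma N-\lambda_2Ad=h:=\Delta d-\ell d,\label{e2}\\
&\eps^2\ell=|d|^2-1.\label{e3}
\end{align}
Here $A$ and $\Omega$ are the symmetric and skew parts of
$\nabla v=(\partial_jv_i)$, $N=d_t+v\cdot\nabla d-\Omega d$,
$(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$, and
\[
\sigma=\mu_1(d\cdot Ad)d\otimes d+\mu_2N\otimes d+\mu_3d\otimes N+\mu_4A
+\mu_5Ad\otimes d+\mu_6d\otimes Ad .
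\]
The velocity has mean zero. Our only standing assumptions on the real constants
$\mu_i$ are
\[
\gamma=-\lambda_1=\mu_3-\mu_2>0,\qquad\lambda_2=\mu_5-\mu_6 .
\]
For $\eps>0$ this is the \emph{penalized} system of Lin and Liu \cite{LL}, with
elastic energy
\[
E_\eps(d)=\int\frac12|\nabla d|^2+\frac1{4\eps^2}(|d|^2-1)^2\,dx .
\]
For $\eps=0$ it is the \emph{original} system: $|d|=1$, $\ell$ is a Lagrange
multiplier, and $E_0$ is the Dirichlet energy.

Wu, Xu and Liu \cite{WXL} studied the penalized system when $\mu_1\ge0$,
$\mu_4>0$, $\mu_5+\mu_6\ge0$ and one of the following holds:
\begin{itemize}
\item \textbf{Case I}: Parodi's relation $\mu_2+\mu_3=\mu_6-\mu_5$, and
$\lambda_2^2\le\gamma(\mu_5+\mu_6)$;
\item \textbf{Case II}: $|\lambda_2-\mu_2-\mu_3|<2\sqrt{\gamma(\mu_5+\mu_6)}$.
\end{itemize}
In both cases they obtained global solutions for large $\mu_4$. Their main
stability result \cite[Theorem 5.2]{WXL} is restricted to Case I. It states that
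data near a local minimizer of $E_\eps$ give global solutions, which stay near
it and converge at an algebraic rate. They also found linearly unstable
coefficients violating Parodi's relation, and asked whether their stability
theorem has an analogue for the original system.

For the original system, Wang, Zhang and Zhang \cite{WZZ} proved global
existence near constant states under Parodi's relation and the exact conditions
for energy dissipation. Hieber and Pr\"uss \cite{HP} proved exponential stability
of constant states in bounded domains without Parodi's relation. They use a
parametrization of the stress with sign conditions that make the entropy
production nonnegative. See also \cite{HLW} for anisotropic elasticity and
\cite{DL} for small data in Besov spaces. Feng, Hong and Mei \cite{FHM} justified
the limit $\eps\to0$ on finite time intervals under the conditions of Case I.
These results all rest on a dissipative structure. Small solutions of one
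special model without it were obtained in \cite{CS}.

\textit{Summary of results}. First, Theorem \ref{rigid} shows that for
$\eps>0$ every local minimizer is a constant unit vector.

Next, our main result, Theorem \ref{main}, gives for each $\eps\ge0$ a necessary
and sufficient condition for strong stability of the constant minimizers
(Definition \ref{def}). In particular, set
\[
\eta_b=\frac{\mu_3+\mu_4+\mu_6}2,\quad\eta_c=\frac{\mu_4+\mu_5-\mu_2}2,\quad
\beta=\mu_5+\mu_6+\frac{\lambda_2(\mu_2+\mu_3)}\gamma .
\]
Then strong stability holds uniformly in $\eps\in[0,1]$ if and only if
\begin{equation}\label{C}\tag{C}
\begin{gathered}
\mu_4>0,\qquad\eta_b>0,\qquad\eta_c>0,\qquad
\mu_1>-(\sqrt{\eta_b}+\sqrt{\eta_c})^2,\\
\frac4\gamma+2\mu_4+\min\{\beta,\ \beta+\mu_1,\ \mu_1+\mu_5+\mu_6\}>0 .
\end{gathered}
\end{equation}
This range contains Cases I and II, and also coefficients for which the energy
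can increase. The data need only be small in a critical norm, and convergence is
exponential. The limit $\eps\to0$ holds uniformly for all $t\ge0$. Theorem
\ref{unst} proves nonlinear instability on the other side of the threshold.

Theorem \ref{orig} then treats smooth local minimizers of the original system,
which need not be constant. It answers the question in \cite[Section 6]{WXL}, for
the isotropic model considered there, without Parodi's relation.

Finally, Theorem \ref{2d} removes the largeness of $\mu_4$ in two dimensions.
This was available for $\mu_1=0$ or $\lambda_2=0$ \cite[Remark 4.1]{WXL}, and the
general case is listed as open in \cite[Section 2.1]{DW}.

\textit{Plan of the paper}. Section 2 contains the energy law and the
classification of minimizers. Sections 3 and 4 treat linear and nonlinear
stability. Section 5 is devoted to nonconstant minimizers, and Section 6 to the
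planar problem. Two computations are postponed to Section 7.

\section{Basic Energy Law and Local Minimizers}

We write $\|\cdot\|$ for the $L^2$-norm. Eliminating $N$ by \eqref{e2} gives
\begin{equation}\label{sig}
\begin{split}
\sigma=\Sigma_d(A,h):={}&\mu_4A+\mu_1(d\cdot Ad)d\otimes d
+\frac\beta2(Ad\otimes d+d\otimes Ad)\\
&+\frac1\gamma(\mu_2h\otimes d+\mu_3d\otimes h).
\end{split}
\end{equation}
For arbitrary $d,\nabla v,N$, and $h=\gamma N-\lambda_2Ad$, we have the algebraic
identity
\begin{equation}\label{D}
\begin{split}
D:={}&\sigma:\nabla v+h\cdot(N+\Omega d)\\
={}&\mu_1(d\cdot Ad)^2+\mu_4|A|^2+(\mu_5+\mu_6)|Ad|^2+\gamma|N|^2
+(\mu_2+\mu_3-\lambda_2)N\cdot Ad .
\end{split}
\end{equation}
Testing \eqref{e1} with $v$ and \eqref{e2} with $h$ yields, for all $\eps\ge0$,
the energy law (cf.\ \cite{LL,WXL})
\begin{equation}\label{BEL}
\frac{d}{dt}\Big(\frac12\|v\|^2+E_\eps(d)\Big)=-\int D\,dx .
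\end{equation}
The strict form of Leslie's dissipation inequality is
\begin{equation}\label{L}\tag{L}
D>0\quad\text{whenever }|d|=1,\ N\cdot d=0,\ \operatorname{tr}A=0,\ (A,N)\neq0 .
\end{equation}
In Cases I and II there is $c>0$ such that, for every $d$,
\begin{equation}\label{coer}
D\ge\mu_1(d\cdot Ad)^2+\mu_4|A|^2+c|h|^2+c|\beta||Ad|^2 .
\end{equation}
Indeed, the last three terms of \eqref{D} equal $\beta|Ad|^2+|h|^2/\gamma$ with
$\beta\ge0$ in Case I. In Case II they form a positive definite form in $(Ad,N)$.

The next proof averages the second variation over conformal fields of the
sphere. This device is taken from Leung's work on harmonic maps \cite{Le}.

\begin{theorem}\label{rigid}
Let $\eps>0$. Every local minimizer of $E_\eps$ in $H^1(\mathbb T^3;\mathbb R^3)$
is a constant unit vector.
\end{theorem}

\begin{proof}
A local minimizer $d$ is a smooth solution of $\Delta d=\ell d$, with $\ell$ given
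by \eqref{e3}, and
\[
B(\varphi):=\int|\nabla\varphi|^2+\ell|\varphi|^2+2\eps^{-2}(d\cdot\varphi)^2\,dx
\ge0\qquad\forall\,\varphi\in H^1 .
\]
Constant test functions exclude $d\equiv0$. On $\{d\ne0\}$ write $d=\rho m$ with
$\rho=|d|$, and set $\Phi=\rho(I-m\otimes m)$. Set $\Phi=0$ elsewhere. Then $\Phi$
is Lipschitz, $\Phi d=0$, and almost everywhere
\[
|\Phi|^2=2|d|^2,\qquad|\nabla\Phi|^2=2|\nabla d|^2 .
\]
On $\{d\neq0\}$ both sides of the last identity equal
$2|\nabla\rho|^2+2\rho^2|\nabla m|^2$, and on $\{d=0\}$ both vanish almost
everywhere. The columns $\varphi_i$ of $\Phi$ therefore satisfy
\[
\sum_iB(\varphi_i)=2\int|\nabla d|^2+\ell|d|^2\,dx=0 .
\]
Thus each $\varphi_i$ minimizes $B$. As $d\cdot\varphi_i=0$, its Euler--Lagrange
equation is $\Delta\varphi_i=\ell\varphi_i$. Taking the trace of $\Phi$, we find
that $\rho\ge0$ solves $\Delta\rho=\ell\rho$ weakly on all of $\mathbb T^3$. So
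$\rho$ is smooth, and it is positive by the strong maximum principle. Evaluating
the equation at a maximum and at a minimum gives $\rho\equiv1$. Hence $\ell=0$ and
$\Delta d=0$.
\end{proof}

\section{Linear Stability}

\subsection{Reformulation}

Put $r=(|d|^2-1)/2$. The scalar product of \eqref{e2} with $d$ gives
\begin{equation}\label{req}
\gamma(r_t+v\cdot\nabla r)=\Delta r-|\nabla d|^2+\lambda_2d\cdot Ad-\ell(1+2r),
\qquad\eps^2\ell=2r .
\end{equation}
The radial part of \eqref{e2} is also used to control $\ell$ in \cite{FHM}. We
treat $r$ as an independent unknown and replace \eqref{e3} by \eqref{req}. The
defect $f=(|d|^2-1)/2-r$ then solves
\begin{equation}\label{defect}
\gamma(f_t+v\cdot\nabla f)=\Delta f-2\ell f .
\end{equation}
When $\ell\in L^1_tL^\infty_x$, Gronwall's inequality for $\|f\|^2$ shows that $f$
vanishes if it does so initially. The two formulations are then equivalent.

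Fix $n\in S^2$ and write $d=n+\delta$, $U=(v,\delta,r,\ell)$. With the Leray
projection $\bP$, the system becomes
\begin{equation}\label{lin}
\begin{aligned}
v_t-\bP\nabla\cdot\Sigma_n(A,\Delta\delta-\ell n)&=\bP\nabla\cdot F,\\
\gamma\delta_t-\gamma\Omega n-\lambda_2An-\Delta\delta+\ell n&=G,\\
\gamma r_t-\Delta r+\ell-\lambda_2n\cdot An&=K,\qquad\eps^2\ell=2r,
\end{aligned}
\end{equation}
where $(F,G,K)=\cN(U)$ is given by
\begin{align*}
F&=\Sigma_d(A,\Delta\delta-\ell d)-\Sigma_n(A,\Delta\delta-\ell n)
-v\otimes v-\nabla\delta\odot\nabla\delta,\\
G&=-\gamma v\cdot\nabla\delta+\gamma\Omega\delta+\lambda_2A\delta-\ell\delta,\\
K&=-\gamma v\cdot\nabla r-|\nabla\delta|^2+\lambda_2(d\cdot Ad-n\cdot An)-2\ell r .
\end{align*}
Note that $\cN$ does not depend on $\eps$.

Following Lei and Lin \cite{LeiLin}, we use the spaces $X^s$ with norms
\[
\|u\|_s=\sum_{\xi\in2\pi\mathbb Z^3}(1+|\xi|)^s|\hat u(\xi)| .
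\]
For $s\ge0$, $X^s$ is an algebra contained in $L^\infty$. Also
$\|u\|_s^2\le\|u\|_{s-1}\|u\|_{s+1}$. For $T\le\infty$, let $\bE_T$ be the space of
$U$, with $(v,\delta,r)$ continuous in $X^{-1}\times X^0\times X^0$, normed by
\[
\|U\|_{\bE_T}=\sup_{t<T}\big(\|v\|_{-1}+\|\delta\|_0+\|r\|_0\big)
+\int_0^T\big(\|v\|_1+\|\nabla\delta\|_1+\|\nabla r\|_1+\|\ell\|_0\big)dt .
\]
Each monomial of $\cN$ is of one of two types:
\begin{itemize}
\item[(a)] one of $\nabla v,\nabla^2\delta,\ell$, times at least one factor
$\delta$ or $r$;
\item[(b)] a product of two of $v,\nabla\delta,\nabla r$.
\end{itemize}
The norm of $\bE_T$ controls these three groups of factors in $L^1X^0$,
$L^\infty X^0$ and $L^2X^0$, respectively. Hence, on the unit ball of $\bE_T$,
\begin{equation}\label{NL}
\|\cN(U)-\cN(\tilde U)\|_{L^1X^0}
\le C(\|U\|_{\bE_T}+\|\tilde U\|_{\bE_T})\|U-\tilde U\|_{\bE_T}.
\end{equation}

\subsection{Plane waves}

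For the original system, plane wave analysis is classical (see \cite{Cu} and
\cite[Section 6]{WXL}). Here we must also follow the length of the director.

By \eqref{lin}, $\se=n\cdot\delta-r$ solves the heat equation
$\gamma\se_t=\Delta\se+G\cdot n-K$. Let $\xi=k\nu$ with $k>0$, $|\nu|=1$. Write
$n=c\nu+sw$, where $w\perp\nu$ is a unit vector, $c=\cos\theta$, $s=\sin\theta$.
Put $n^\perp=cw-s\nu$ and $\tilde w=\nu\times w$, and decompose
\[
\hat v=u_1w+u_2\tilde w,\qquad
-ik\hat\delta=\Phi_1n^\perp+\Phi_2\tilde w-ik(\hat r+\hat\se)n .
\]
Set $Y=-i(k^2\hat r+\hat\ell)/k$ and $M=1+2/(\eps k)^2\in(1,\infty]$, so that
$Y/M=-ik\hat r$. Define
\begin{align*}
\sR&=1+\gamma\Big(\frac{\mu_4}2+\frac\beta4+\mu_1c^2s^2\Big),&
\sR_\perp&=\Big(1+\frac{\gamma\mu_4}2\Big)s^2+\sR(0)c^2,\\
\sH&=\gamma(\eta_cc^2+\eta_bs^2+\mu_1c^2s^2),&
\sH_\perp&=\frac{\gamma\mu_4}2s^2+\sH(0)c^2,\\
\sS&=\sR-\lambda_2(\mu_2+\mu_3)c^2s^2,
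\end{align*}
as functions of $\theta$, and
\[
p_1=\mu_2c^2-\mu_3s^2,\quad q_1=\frac{\gamma+\lambda_2(c^2-s^2)}2,\quad
p_2=(\mu_2+\mu_3)cs,\quad q_2=\lambda_2cs .
\]
Let primes denote derivatives in $\tau=k^2t/\gamma$. Section \ref{symb} shows that
\eqref{lin} splits into
\begin{gather}
\begin{gathered}
u_1'=(1-\sR)u_1+p_1\Phi_1+p_2Y+g_1,\\
\Phi_1'=q_1u_1-\Phi_1+g_2,\qquad M^{-1}Y'=q_2u_1-Y+g_3,
\end{gathered}\label{in}\\
u_2'=(1-\sR_\perp)u_2+\mu_2c\Phi_2+g_4,\qquad
\Phi_2'=\tfrac12(\gamma+\lambda_2)cu_2-\Phi_2+g_5,\label{out}
\end{gather}
where $|g|\le Ck^{-1}(|\hat F|+|\hat G|+|\hat K|+k^2|\hat\se|)$, and that
\begin{equation}\label{id}
\sS=\sR-p_2q_2,\qquad\sH=\sS-1-p_1q_1 .
\end{equation}
The characteristic polynomial of \eqref{out} is
$\zeta^2+\sR_\perp\zeta+\sH_\perp$. By \eqref{id}, that of \eqref{in} is
\begin{equation}\label{cubic}
(\zeta+1)(\zeta^2+\sR\zeta+\sH)+(M-1)(\zeta^2+\sS\zeta+\sH)
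\end{equation}
if $M<\infty$, and $\zeta^2+\sS\zeta+\sH$ if $M=\infty$. Writing \eqref{cubic} as
$\zeta^3+a_2\zeta^2+a_1\zeta+a_0$, we have $a_2=M+\sR$, $a_0=M\sH$ and
\[
a_2a_1-a_0=\Theta(M):=(M+\sR)\big((M-1)\sS+\sR\big)+\sR\sH .
\]
For $\eps>0$, the largest value of $M$ on the torus is
$M_\eps=1+1/(2\pi^2\eps^2)$. Our stability conditions are the following, required
for all $\theta\in[0,\pi/2]$:
\begin{align*}
(\mathrm C_\eps),\ \eps>0:&\qquad\mu_4>0,\quad\sH>0,\quad\sR>0,\quad\Theta(M_\eps)>0;\\
(\mathrm C_0):&\qquad\mu_4>0,\quad\sH>0,\quad\sS>0 .
\end{align*}

\begin{lemma}\label{alg}
\begin{itemize}
\item[(i)] Under $(\mathrm C_\eps)$, all characteristic roots have negative real
part, for $M\in[1,M_\eps]$ if $\eps>0$ and for $M=\infty$ if $\eps=0$.
\item[(ii)] Condition \eqref{C} is equivalent to $\mu_4,\sH,\sR,\sS>0$, and also to
the validity of $(\mathrm C_\eps)$ for all $\eps\in[0,1]$.
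\item[(iii)] Cases I and II each imply \eqref{C}, and \eqref{L} implies
$(\mathrm C_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $\sR(0)=\sS(0)$, we have $\sR_\perp,\sH_\perp>0$. This settles
\eqref{out} and the case $\eps=0$. Let $\eps>0$. If $\sS\ge0$, then $\Theta>0$ on
$[1,\infty)$. If $\sS<0$, then $\Theta$ is concave and positive at $1$ and $M_\eps$.
Now apply the Routh--Hurwitz criterion.

(ii) We have $\sH/\gamma=\eta_cc^4+\eta_bs^4+(\eta_b+\eta_c+\mu_1)c^2s^2$, so the
first line of \eqref{C} says that $\mu_4,\sH>0$. The functions $\sR,\sS$ are affine
in $c^2s^2\in[0,1/4]$, so the second line says that $\sR,\sS>0$. The last
equivalence follows because $\sH,\sR,\sS>0$ implies $\Theta>0$.

(iii) Evaluate \eqref{D} at $d=n$, $\nabla v=w\otimes\nu$, $h=h_1n^\perp+h_2n$.
By \eqref{sym1},
\[
\gamma D=\sR-1+\sum_{j=1}^2h_j(p_j+q_j+h_j),\qquad\gamma N\cdot n=h_2+q_2 .
\]
The choices $(h_1,h_2)=(-q_1,-q_2)$, $(0,-q_2)$, $(0,0)$ give $\gamma D=\sH$,
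$\sS-1$, $\sR-1$. The first two have $N\cdot n=0$. Finally, $D=\mu_4|A|^2$ when
$An=N=0$. The claims follow from \eqref{coer} and \eqref{L}.
\end{proof}

\begin{proposition}\label{mr}
Assume $(\mathrm C_\eps)$, and let $r_0=0$ if $\eps=0$. For $T\le\infty$, problem
\eqref{lin} with given $(F,G,K)\in L^1(0,T;X^0)$ has a unique solution, and
\[
\|U\|_{\bE_T}\le C\big(\|v_0\|_{-1}+\|\delta_0\|_0+\|r_0\|_0+\|(F,G,K)\|_{L^1X^0}\big).
\]
The constant is independent of $n$ and $T$. Under \eqref{C} it is also independent
of $\eps\in[0,1]$.
\end{proposition}

\begin{proof}
For $\xi=0$ we have $\hat v=0$, $\gamma\hat r_t+\hat\ell=\hat K$ and
$\gamma\hat\delta_t=\hat G-\hat\ell n$. Since $\eps^2\hat\ell=2\hat r$, the data
bound $\sup|\hat r|+\int|\hat\ell|\,dt$ uniformly in $\eps$. They therefore bound
$\sup|\hat\delta|$ too.

Let $\xi\ne0$. The heat equation bounds $\sup|\hat\se|+\int k^2|\hat\se|\,dt$. With
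$z=(u_1,\Phi_1,u_2,\Phi_2)$, we claim that
\begin{equation}\label{mode}
\sup\Big(|z|+\frac{|Y|}M\Big)+\int(|z|+|Y|)\,d\tau
\le C\Big(|z(0)|+\frac{|Y(0)|}M+\int|g|\,d\tau\Big).
\end{equation}
For $M$ in a bounded interval, this follows from Lemma \ref{alg} and Duhamel's
formula, since a compact family of stable matrices has uniformly decaying
exponentials.

For large $M$ we assume $\sS>0$ and put $W=Y-q_2u_1$. Then $z$ solves the system
for $M=\infty$ with an additional source $p_2W$, so
\[
\sup|z|+\int(|z|+|z'|)\,d\tau\le C\Big(|z(0)|+\int(|W|+|g|)\,d\tau\Big).
\]
If $M=\infty$, then $W=g_3$ and we are done. Otherwise
$M^{-1}W'+W=g_3-q_2M^{-1}u_1'$, whence
\[
\frac{\sup|W|}M+\int|W|\,d\tau
\le C\Big(\frac{|W(0)|}M+\int|g|\,d\tau+\frac1M\int|z'|\,d\tau\Big).
\]
On any finite interval the last term is absorbed once $M$ is large. This proves
\eqref{mode}.

Now use $k^2|\hat r|+|\hat\ell|=k|Y|$, divide \eqref{mode} by $k$, return to the
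variable $t$, and sum over $\xi$.
\end{proof}

\section{Well-posedness and Nonlinear Stability}

By a solution on $[0,T]$ we mean one with $v\in CX^{-1}\cap L^1X^1$,
$d\in CX^0\cap L^1X^2$ and $\ell\in L^1X^0$. When $\eps=0$, the initial director is
always of unit length.

\subsection{The sharp criterion}

\begin{definition}\label{def}
System \eqref{e1}--\eqref{e3} is \emph{strongly stable} if there are $\rho,C>0$
with the following property. For every $n\in S^2$ and all data with
$\varrho_0:=\|v_0\|_{-1}+\|d_0-n\|_0\le\rho$, there is a global solution satisfying
\[
\sup_{t\ge0}\big(\|v\|_{-1}+\|d-n\|_0\big)
+\int_0^\infty\big(\|v\|_1+\|\nabla d\|_1+\|\ell\|_0\big)dt\le C\varrho_0 .
\]
\end{definition}

\begin{theorem}[Main theorem]\label{main}
\begin{itemize}
\item[(i)] For each $\eps\ge0$, the system is strongly stable if and only if
$(\mathrm C_\eps)$ holds. It is strongly stable with $\rho,C$ independent of
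$\eps\in[0,1]$ if and only if \eqref{C} holds.
\item[(ii)] Under $(\mathrm C_\eps)$ and for $\rho$ small, the solution is unique
and smooth for $t>0$. There are $\kappa>0$ and $n_\infty\in S^2$ such that
\[
\|v(t)\|_m+\|d(t)-n_\infty\|_m\le C_m\varrho_0e^{-\kappa t},\qquad t\ge1,\ m\ge0 .
\]
\item[(iii)] Under \eqref{C}, the solutions with common data, $|d_0|=1$ and
$\varrho_0\le\rho$, satisfy
\[
\sup_{t\ge0}\big(\|v^\eps-v^0\|_{-1}+\|d^\eps-d^0\|_0\big)\to0\qquad(\eps\to0).
\]
For smooth data the left-hand side is $O(\eps^2)$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Step 1. Existence and uniqueness.} Assume $(\mathrm C_\eps)$ and take
$r_0=(|d_0|^2-1)/2$. By Proposition \ref{mr} and \eqref{NL}, the map sending $U$ to
the solution of \eqref{lin} with sources $\cN(U)$ is a contraction on a small ball
of $\bE_\infty$. Its fixed point satisfies $\|U\|_{\bE_\infty}\le C\varrho_0$. It
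depends analytically, and with a Lipschitz bound, on $(v_0,\delta_0,r_0)$. By
\eqref{defect} it solves \eqref{e1}--\eqref{e3}. Under \eqref{C}, all constants are
uniform in $\eps\in[0,1]$.

Any solution with the same data satisfies
$\|U\|_{\bE_t}\le C\varrho_0+C\|U\|_{\bE_t}^2$ as long as this norm is at most $1$.
By continuity in $t$ it stays in the small ball, so it is the fixed point.

\textbf{Step 2. Smoothing.} We use a version of Angenent's parameter trick
\cite{An}. Replace $\partial_t$ by $\partial_t+y\cdot\nabla$ with $y\in\mathbb C^3$
small. This adds linear sources of norm at most $C|y|\|U\|_{\bE_\infty}$. Hence the
fixed point $U^y$ is holomorphic in $y$, with norm at most $C\varrho_0$. For real
$y$ it equals $U(t,x-ty)$. Cauchy's estimates at $y=0$ give
\begin{equation}\label{smooth}
\|t^{|\alpha|}\partial_x^\alpha U\|_{\bE_\infty}\le C_\alpha\varrho_0 .
\end{equation}
Regularity in time follows from the equations.

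\textbf{Step 3. Decay.} Let $\varrho(t)=\|v(t)\|_{-1}+\|d(t)-n_t\|_0$, where
$n_t\in S^2$ minimizes the last norm. The mean $\bar d$ of $d$ satisfies
\[
\|d-\bar d\|_0\le\|\nabla d\|_1,\qquad
\big||\bar d|^2-1\big|\le\eps^2\|\ell\|_0+C\|d-\bar d\|_0 .
\]
Thus $\varrho\le C(\|v\|_1+\|\nabla d\|_1+\|\ell\|_0)$. After reducing $\rho$, we can
restart Step 1 at any time $t_0$ and obtain
\[
\sup_{t\ge t_0}\big(\|v(t)\|_{-1}+\|d(t)-n_{t_0}\|_0\big)
+\int_{t_0}^\infty\varrho\,dt\le C\varrho(t_0).
\]
It follows that
$t\varrho(t_0+t)\le C\int_{t_0}^{t_0+t}\varrho\le C^2\varrho(t_0)$. So $\varrho$
decays exponentially, and $n_t$ converges at the same rate. Applying
\eqref{smooth} from time $t-1$ proves (ii).

\textbf{Step 4. Necessity.} Assume strong stability. Take $\xi=ke_1$ with
$k\in2\pi\mathbb N$, $n=ce_1+se_2$, and a characteristic root $\zeta$ for this mode.
Let $V$ be a corresponding real plane wave solution of the homogeneous system
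\eqref{lin}, with $\se=0$. Use the velocity and director components of $aV(0)$ as
initial perturbation, normalizing $d_0$ if $\eps=0$, and call the solution $U_a$.

As $a\to0$, $U_a/a$ is bounded in $\bE_\infty$ and its data tend to those of $V$.
By \eqref{NL} it solves \eqref{lin} with sources $O(a)$. Its mode $\xi$ solves an
ordinary differential equation, so it converges to that of $V$ on bounded
intervals. For fixed $\eps$, the contributions of this mode to $\varrho_0$ and to
the integrand in Definition \ref{def} are comparable to $k^{-1}(|z|+|Y|)$ and
$k(|z|+|Y|)$. Fatou's lemma gives $\int_0^\infty|e^{\zeta\tau}|\,d\tau\le C'$, with
$C'$ independent of $k$ and $\theta$. Hence $\operatorname{Re}\zeta\le-1/C'$.

For \eqref{out} at $\theta=\pi/2$ this yields $\mu_4>0$. If $\eps=0$, it yields
$\sH,\sS>0$. If $\eps>0$, the choice $k=2\pi$ gives $\sH>0$ and $\Theta(M_\eps)>0$,
and the limit $k\to\infty$ in \eqref{cubic} gives $\sR>0$. With Lemma
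\ref{alg}(ii), this completes (i).

\textbf{Step 5. The limit $\eps\to0$.} First let the data be smooth, and let
$U^0=(v,\delta,0,\ell)$ be the solution for $\eps=0$. Differentiating the solution
map along translations of the data shows that $\partial_x^\alpha U^0\in\bE_\infty$
for all $\alpha$. By the equations, $\ell=\lambda_2d\cdot Ad-|\nabla d|^2$ then lies
in $L^\infty X^0\cap L^1X^2$, and $\ell_t\in L^1X^0$.

The quadruple $(v,\delta,\eps^2\ell/2,\ell)$ solves the system with parameter
$\eps$, except for an error $\eps^2\ell(0)/2$ in $r_0$ and an error
\[
\frac{\eps^2}2\big(\gamma\ell_t+\gamma v\cdot\nabla\ell-\Delta\ell+2\ell^2\big)
\]
in $K$. Proposition \ref{mr} and \eqref{NL} give
$\|U^\eps-U^0\|_{\bE_\infty}=O(\eps^2)$. General data are approximated by smooth
data with $|d_0|=1$, by mollifying and normalizing. The uniform Lipschitz bound of
Step 1 then gives (iii).
\end{proof}

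\begin{remark}
Theorems \ref{rigid} and \ref{main} contain \cite[Theorem 5.2]{WXL}. Data that are
bounded in $H^1\times H^2$ and close to $(0,n)$ in $L^2\times H^1$ have small
$\varrho_0$, because $\|u\|_{-1}^2\le C\|u\|\|u\|_{H^1}$. Moreover, for fixed
$\eps>0$ this regularity persists. To see this, let $\|U\|_*$ be the norm of
$(v,\delta,r)$ in
\[
L^\infty(0,1;H^1\times H^2\times H^2)\cap L^2(0,1;H^2\times H^3\times H^3).
\]
The kernels of \eqref{in}--\eqref{out} are $O(e^{-c\tau})$. So Young's inequality
and Plancherel's theorem bound $\|U\|_*$ for \eqref{lin} by the data and
$\|(F,G,K)\|_{L^2H^1}$. Leibniz' rule applied to the types (a), (b) gives
$\|\cN(U)\|_{L^2H^1}\le C_\eps\|U\|_{\bE_1}\|U\|_*$. For small $\rho$, the iterates of
Step 1 are therefore bounded in $\|\cdot\|_*$.
\end{remark}

\subsection{Nonlinear instability}

\begin{theorem}\label{unst}
Let $\eps,m\ge0$ and $\sH(0)\sR(0)\ne0$. Suppose that one of the quantities
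required to be positive in $(\mathrm C_\eps)$ takes a negative value. Then for some
$n\in S^2$ there is a solution on $(-\infty,0]$ that is not spatially constant at
$t=0$ and satisfies $\|v(t)\|_m+\|d(t)-n\|_{m+1}\to0$ as $t\to-\infty$. In
particular, $n$ is not Lyapunov stable.
\end{theorem}

\begin{proof}
Some $k\in2\pi\mathbb N$ and an open set of angles give a characteristic root with
positive real part. This is clear if $\mu_4$ or $\sH$ is negative, or if $\eps=0$ and
$\sS$ is negative. If $\sR$ is negative, take $k$ large. If $\Theta(M_\eps)$ is
negative, take $k=2\pi$: a cubic with all roots in the closed left half-plane has
$a_2a_1-a_0\ge0$.

The functions $\sH,\sR,\sS,\sH_\perp,\sR_\perp$ are polynomials in $c^2$ that are
nonzero at $\theta=0$. So we can choose the angle to make all of them nonzero. Take
$n=ce_1+se_2$ and consider functions of $x_1$ only. There is a plane wave $V$ with
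$\se=0$ and growth rate $\omega>0$.

As $k\to\infty$, the matrices of \eqref{in}--\eqref{out} converge to matrices with
no imaginary eigenvalue. Thus the growth rates $k^2\operatorname{Re}\zeta/\gamma$
have no finite accumulation point. Choose $\kappa\in(0,2\omega)$ different from all
of them. After the shift by $\gamma\kappa/k^2$, these matrices lie in a compact set
of hyperbolic matrices. Their Green's kernels on $\mathbb R$ are uniformly
$O(e^{-c|\tau|})$. The zero mode and $\se$ have nonpositive growth rates.

Let $\bE^-$ be the analogue of $\bE_T$ on $(-\infty,0]$, with all indices raised by
$m+1$. Extending sources by zero and summing as in Proposition \ref{mr}, we obtain a
solution operator $\mathcal G$ of \eqref{lin} with
\[
\|e^{-\kappa t}\mathcal Gf\|_{\bE^-}\le C\|e^{-\kappa t}f\|_{L^1X^{m+1}} .
\]
Estimate \eqref{NL} holds in these spaces with weight $e^{-\kappa t}$ on the left
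and $e^{-\kappa t/2}$ in each norm on the right. Also $e^{-\kappa t/2}V\in\bE^-$.
For small $a>0$, the map $W\mapsto\mathcal G\cN(aV+W)$ is thus a contraction on a
ball $\|e^{-\kappa t}W\|_{\bE^-}\le Ca^2$.

Its fixed point gives a solution $U=aV+W$ that tends to zero as $t\to-\infty$ and
is nonconstant at $t=0$. Gronwall's inequality for \eqref{defect}, started at
$-\infty$, shows that \eqref{e3} holds.
\end{proof}

\begin{remark}
Fix all coefficients except $\mu_4$. Increasing $\mu_4$ raises $\sH,\sR,\sS$ by the
same amount $x$. If $\sH,\sR,\Theta\ge0$, then $(M-1)\sS+\sR\ge-\sH$, and so
$\partial_x\Theta>0$. Hence $(\mathrm C_\eps)$ has the form $\mu_4>\mu_4^*$, and for
$\mu_4<\mu_4^*$ one of its inequalities is strictly reversed. Strong stability is
decided for every $\mu_4$. Mere Lyapunov stability is left undecided for at most
three values: $\mu_4^*$ and the zeros of $\sH(0)\sR(0)$.
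\end{remark}

\begin{remark}
Parodi's relation is not necessary for stability, by Case II. Dissipation is not
necessary either: $(\mu_1,\dots,\mu_6)=(0,-\frac12,\frac12,1,-\frac54,-\frac54)$
satisfies \eqref{C}, although $D=|A|^2-\frac52|Ad|^2+|N|^2$ is indefinite. The
unstable coefficients of \cite[Theorem 6.1]{WXL} have $\sH<0$ at some angle.

On the other hand, $(-7,-2,-1,1,6,3)$ satisfies Parodi's relation. It also satisfies
\eqref{L}, since there $D=2(d\cdot Ad)^2+|A|^2+|N-3(Ad)_\perp|^2$, where $\perp$
denotes the component orthogonal to $d$. But $\sR(\pi/4)=-\frac14$. For these
coefficients the original system is stable, while its penalization is unstable for
every $\eps>0$.
\end{remark}

\section{The Original System near Nonconstant Minimizers}

Let $\eps=0$. We call a smooth harmonic map $d^*:\mathbb T^3\to S^2$ a local
minimizer if $E_0(d)\ge E_0(d^*)$ for all $S^2$-valued $d$ in an
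$H^2$-neighborhood of $d^*$. Nonconstant examples are holomorphic maps of
$x_1+ix_2$, which minimize the energy for their degree on each slice.

Put $\cY^s=\{(v,\delta)\in X^{s-1}\times X^s:\nabla\cdot v=0\}$ and
$\cZ_T=C([0,T];\cY^0)\cap L^1(0,T;\cY^2)$. By \eqref{req},
$\ell=\lambda_2d\cdot Ad-|\nabla d|^2$. Hence $Z=(v,d-d^*)$ solves
\begin{equation}\label{Z}
Z_t=\cL_{d^*}Z+\mathcal BZ+\cN_*(Z),
\end{equation}
where, with $h_b=\Delta\delta-\lambda_2(b\cdot Ab)b$,
\[
\cL_b(v,\delta)=\Big(\bP\nabla\cdot\Sigma_b(A,h_b),\
\Omega b+\gamma^{-1}(\lambda_2Ab+h_b)\Big).
\]
The remaining linear terms form a bounded operator $\mathcal B:\cY^1\to\cY^0$. As in
\eqref{NL}, $\cN_*$ is a continuous polynomial map $\cZ_T\to L^1\cY^0$ vanishing to
second order. The next lemma is proved in Section \ref{loc}.

\begin{lemma}\label{var}
Assume $(\mathrm C_0)$. For $T<\infty$, $Z_0\in\cY^0$ and $f\in L^1(0,T;\cY^0)$, the
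problem $Z_t=\cL_{d^*}Z+\mathcal BZ+f$, $Z(0)=Z_0$, has a unique solution in $\cZ_T$.
It depends continuously on $(Z_0,f)$.
\end{lemma}

We also need the \L ojasiewicz--Simon inequality \cite{Si}, in the form
\cite[Theorem 5]{FM} with $k=p=2$. There are $\vartheta\in(0,\frac12]$ and $C$ such
that all $S^2$-valued $d$ in an $H^2$-neighborhood of $d^*$ satisfy
\begin{equation}\label{LS}
|E_0(d)-E_0(d^*)|^{1-\vartheta}\le C\|h_\perp\|,\qquad
h_\perp=\Delta d+|\nabla d|^2d .
\end{equation}
We use it in the manner of \cite{Si,WXL}.

\begin{theorem}\label{orig}
Let $\eps=0$, assume \eqref{L}, and let $d^*$ be a smooth local minimizer. For every
$\rho>0$ there is $\rho'>0$ such that data with
$\|v_0\|_{-1}+\|d_0-d^*\|_0\le\rho'$ generate a unique global solution with
\[
\sup_{t\ge0}\big(\|v\|_{-1}+\|d-d^*\|_0\big)\le\rho .
\]
Moreover, $(v,d)\to(0,d_\infty)$ in $H^1\times H^2$, where $d_\infty$ is a harmonic map
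with $E_0(d_\infty)=E_0(d^*)$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} Lemmas \ref{alg} and \ref{var} allow us to apply the implicit
function theorem to \eqref{Z} on $[0,2]$. As before, we replace $\partial_t(v,d)$ by
$(\partial_t+y\cdot\nabla)(v,d)$. For small $(y,Z_0)$ we obtain a solution depending
smoothly on $(y,Z_0)$. Uniqueness follows as in Theorem \ref{main}, and $|d|=1$ by
\eqref{defect}.

The solution with parameter $y$ is $(v,d)(t,x-ty)$. Differentiating at $y=0$, we see
that $t^{|\alpha|}\partial_x^\alpha Z\in\cZ_2$ is a smooth function of $Z_0$, vanishing
at $Z_0=0$. Consequently $Z$ is smooth for $t>0$, and
\begin{equation}\label{loc2}
\|Z\|_{\cZ_2}+\|Z(1)\|_{\cY^5}\le C\|Z_0\|_{\cY^0}.
\end{equation}

\textbf{Step 2.} We may assume that $\rho$ is small. Let $[0,T)$ be the maximal
interval on which the solution exists with $\|Z\|_{\cY^0}\le\rho$. For small $\rho'$ we
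have $T\ge2$. Applying \eqref{loc2} from time $t-1$ gives
$\|Z(t)\|_{\cY^5}\le C\rho$ on $[1,T)$. There \eqref{LS} and the minimality of $d^*$
apply, so
\[
\mathcal E:=\tfrac12\|v\|^2+E_0(d)-E_0(d^*)\ge\tfrac12\|v\|^2 .
\]
Let $J=\|\nabla v\|+\|h_\perp\|$. Since $h_\perp=\gamma N-\lambda_2(Ad)_\perp$, we infer
from \eqref{BEL}, \eqref{L}, \eqref{LS} and \eqref{e2} that
\[
\frac{d\mathcal E}{dt}\le-cJ^2,\qquad\mathcal E^{1-\vartheta}\le CJ,\qquad
\|d_t\|\le CJ .
\]
Thus $-\frac d{dt}\mathcal E^\vartheta\ge cJ$ while $\mathcal E>0$, and $J=0$ once
$\mathcal E$ vanishes. Therefore
\[
\int_1^T\|d_t\|\,dt\le C\int_1^TJ\,dt\le C\mathcal E(1)^\vartheta\le C(\rho')^\vartheta .
\]
This gives $\|v\|+\|d-d^*\|\le C(\rho')^\vartheta$ on $[1,T)$. The inequality
$\|u\|_0^2\le C\|u\|\|u\|_{H^4}$ now yields
$\|Z\|_{\cY^0}\le C(\rho')^{\vartheta/2}\le\rho/2$ for small $\rho'$. By Step 1,
$T=\infty$.

\textbf{Step 3.} Since $d_t\in L^1(1,\infty;L^2)$, the director converges in $L^2$, and
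by interpolation in $H^2$. Along a sequence of times $J\to0$. So the limit is harmonic,
and the monotone quantity $\mathcal E$ tends to zero. This gives
$E_0(d_\infty)=E_0(d^*)$ and, by interpolation, $v\to0$ in $H^1$.
\end{proof}

\begin{remark}
For constant $d^*$, condition \eqref{L} can be relaxed to $(\mathrm C_0)$ by Theorem
\ref{main}. We do not know the optimal condition for nonconstant $d^*$.
\end{remark}

\section{Well-posedness in Two Dimensions without Large Viscosity}

In this section $x\in\mathbb T^2$, $v$ and $d$ take values in $\mathbb R^2$, and
$\eps>0$ is fixed. We write $f(d)=\ell d$. The new point is that $|d|^2$, rather than
$d$, obeys a logarithmic bound of Brezis--Gallouet type \cite{BG}.

\begin{theorem}\label{2d}
Assume Case I or Case II. All data $(v_0,d_0)\in H^1\times H^2$ with
$\nabla\cdot v_0=0$ generate a unique global solution
\[
(v,d)\in L^\infty_{\rm loc}([0,\infty);H^1\times H^2)
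\cap L^2_{\rm loc}([0,\infty);H^2\times H^3).
\]
\end{theorem}

\begin{proof}
We use the semi-Galerkin scheme of \cite[Proposition 4.1 and Remark 1.1]{WXL}. The
velocity lies in the span of finitely many Stokes eigenfunctions, the director
equation holds exactly, and the approximate solutions exist locally and are smooth for
$t>0$. It suffices to bound them in the stated spaces on each $[0,T]$. Passage to the
limit and uniqueness in this class are then as in \cite[Section 4.3]{WXL}, where the
size of $\mu_4$ serves only to obtain such a bound.

Put $g=d\cdot Ad$ and
\begin{gather*}
\cA=3+\|\nabla v\|^2+\|h\|^2,\qquad
\phi=\cA+\mu_1\|g\|^2+|\beta|\|Ad\|^2,\\
\cD=\cA+\|\Delta v\|^2+\|\nabla h\|^2
+\sum_l\big(\mu_1\|d\cdot(\partial_lA)d\|^2+|\beta|\|(\partial_lA)d\|^2\big).
\end{gather*}
By \eqref{BEL} and \eqref{coer}, $\|v\|+\|d\|_{H^1}\le C$ and
$\int_0^T\phi\,dt\le C_T$. Let $\Lambda=1+\|d\|_{L^\infty}$ if $\mu_1>0$, and $\Lambda=1$
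if $\mu_1=0$.

\textbf{Step 1. Higher-order inequality.} Since $(v\cdot\nabla v,\Delta v)=0$ on
$\mathbb T^2$, we have, summing over $l$,
\[
\frac12\frac{d\cA}{dt}=\int-\partial_l\sigma:\nabla\partial_lv
-\partial_lh\cdot\partial_ld_t+h\cdot(\Delta v\cdot\nabla)d-h\cdot f'(d)d_t\,dx .
\]
Insert \eqref{sig} and $d_t=-v\cdot\nabla d+\Omega d+(\lambda_2Ad+h)/\gamma$. The terms
in which $\partial_l$ falls on $A$, $\Omega$ or $h$ add up to $-D$ evaluated at
$(d,\partial_lA,\partial_lh)$, by \eqref{D}. By \eqref{coer}, their integral is at most
$-c(\cD-\cA)$. The $\mu_1$- and $\beta$-terms in which $\partial_l$ falls on $d$ are, up
to sign,
\begin{gather*}
2\mu_1(\partial_ld\cdot Ad)\,(d\cdot(\partial_lA)d)
+2\mu_1g\,\partial_ld\cdot(\partial_lA)d,\\
\beta(A\partial_ld)\cdot((\partial_lA)d)+\beta(Ad)\cdot((\partial_lA)\partial_ld).
\end{gather*}
The other terms are bounded pointwise by a multiple of
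\[
|\nabla d||h||\nabla^2v|+|\nabla h|\big(|\nabla d||\nabla v|+|v||\nabla^2d|\big)
+|h|(1+|d|^3)\big(|v||\nabla d|+|\nabla v|+|h|\big).
\]
Ladyzhenskaya's inequality and elliptic regularity give
\[
\|\nabla d\|_{L^4}+\|v\|_{L^4}\le C\cA^{1/4},\qquad
\|\nabla v\|_{L^4}+\|h\|_{L^4}+\|\nabla^2d\|_{L^4}\le C(\cA\cD)^{1/4}.
\]
With $X=\cA^{1/2}\cD^{1/4}$, H\"older's inequality therefore yields
\[
\frac{d\cA}{dt}+c\cD\le C\cA+C\cD^{1/2}
\Big(\Lambda X+\cA^{1/4}\big(\mu_1\Lambda\|g\|_{L^4}+|\beta|\|Ad\|_{L^4}\big)\Big).
\]
If $\mu_1>0$, respectively $\beta\neq0$, Ladyzhenskaya's inequality also gives
\[
\|g\|_{L^4}^2\le C\|g\|\big(\|g\|+\cD^{1/2}+\Lambda X\big),\qquad
\|Ad\|_{L^4}^2\le C\|Ad\|\big(\|Ad\|+\cD^{1/2}+X\big).
\]
For any $\eta>0$ we have $\Lambda^2X^2\le\eta\cD+C_\eta\Lambda^4\cA^2$. So Young's
inequality leads to
\begin{equation}\label{high}
\frac{d\cA}{dt}+c\cD\le C\Lambda^4\phi\cA .
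\end{equation}
If $\mu_1=0$, Gronwall's inequality finishes the proof.

\textbf{Step 2. Logarithmic bound.} Let $\mu_1>0$, so that $g$ is bounded in
$L^2(0,T;L^2)$. By \eqref{req},
\[
\gamma(\partial_t+v\cdot\nabla)|d|^2-\Delta|d|^2\le2|\lambda_2||g|+C .
\]
The evolution operator of the left-hand side over a time $s$ preserves positivity and
contracts $L^\infty$. It maps $L^2$ to $L^\infty$ with norm at most $C(1+s^{-1/2})$,
independently of the solenoidal drift; this is Nash's estimate \cite{Na}. Hence
\[
\Lambda(t)^2\le C_T+C\int_0^t(t-s)^{-1/2}\|g(s)\|\,ds .
\]
Let $\cA_*(t)=\sup_{[0,t]}\cA$. Agmon's inequality gives $\Lambda^2\le C\cA^{1/2}$, so
$\|g\|\le C\cA$. The part of the integral with $t-s\le\cA_*^{-2}$ is therefore bounded.
By the Cauchy--Schwarz inequality, the rest is at most $C_T(\log\cA_*)^{1/2}$. Thus
$\Lambda^4\le C_T\log\cA_*$, and \eqref{high} gives
\[
\log\cA_*(t)\le\log\cA(0)+C_T\int_0^t\phi\log\cA_*\,ds .
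\]
Gronwall's inequality bounds $\cA$ on $[0,T]$, and \eqref{high} then bounds
$\int_0^T\cD\,dt$.
\end{proof}

\section{Appendices}

\subsection{Computation of the symbol}\label{symb}

For $\nabla v=w\otimes\nu$ we have
\[
An=\tfrac12(cw+s\nu)=cs\,n+\tfrac12(c^2-s^2)n^\perp,\qquad\Omega n=\tfrac12n^\perp .
\]
If $h=h_1n^\perp+h_2n$, then $h\cdot w=ch_1+sh_2$ and $h\cdot\nu=-sh_1+ch_2$. By
\eqref{sig},
\begin{equation}\label{sym1}
\begin{gathered}
\gamma\Omega n+\lambda_2An=q_1n^\perp+q_2n,\\
\gamma\,w\cdot\sigma\nu=\sR-1+p_1h_1+p_2h_2,\qquad\tilde w\cdot\sigma\nu=0 .
\end{gathered}
\end{equation}
For $\nabla v=\tilde w\otimes\nu$ and $h=h_3\tilde w$, we have
$An=\Omega n=\frac c2\tilde w$ and
\[
\gamma\,\tilde w\cdot\sigma\nu=\gamma\Big(\frac{\mu_4}2+\frac{\beta c^2}4\Big)+\mu_2ch_3
=\sR_\perp-1+\mu_2ch_3,\qquad w\cdot\sigma\nu=0 .
\]
In \eqref{lin}, $\widehat{\nabla v}=ik\,\hat v\otimes\nu$ and
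$\hat h=-ik(\Phi_1n^\perp+\Phi_2\tilde w+Yn)-k^2\hat\se n$. Substitution gives
\eqref{in} and \eqref{out}. Finally,
\[
p_1q_1+p_2q_2=\frac\gamma2(\mu_2c^2-\mu_3s^2)+\frac{\lambda_2}2(\mu_2c^2+\mu_3s^2).
\]
Subtracting this from $\sR-1$ and using $\gamma=\mu_3-\mu_2$, $\lambda_2=\mu_5-\mu_6$, we
obtain $\sH$. This proves \eqref{id}.

\subsection{Proof of Lemma \ref{var}}\label{loc}

We freeze coefficients. For constant $n\in S^2$ and $T\le1$, Proposition \ref{mr} with
$\eps=0$ and $K=0$ gives
\begin{equation}\label{frozen}
\|Z\|_{\cZ_T}\le C_0\big(\|Z(0)\|_{\cY^0}+\|Z_t-\cL_nZ\|_{L^1\cY^0}\big).
\end{equation}
The zero mode, which now includes the mean of $v$, is estimated directly.

Let $\psi$ be a standard cutoff at scale $\rho$ around $x_0$. Put $n=d^*(x_0)$ and
$b=n+\psi(d^*-n)$. Then $\|b-n\|\le C\rho^{5/2}$ and $\|b-n\|_{H^2}\le C\rho^{1/2}$, so
\[
\|b-n\|_0\le C\|b-n\|^{1/4}\|b-n\|_{H^2}^{3/4}\le C\rho .
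\]
Since $X^0$ is an algebra, we can fix $\rho$, independently of $x_0$, so that
$\|\cL_b-\cL_n\|_{\cY^2\to\cY^0}\le1/(2C_0)$.

Take a finite smooth partition of unity $\{\chi_j\}$ such that one of these cutoffs
equals $1$ on the support of each $\chi_j$. Denote the associated $n,b$ by $n_j,b_j$. Set
$J_jZ=(\bP(\chi_jv),\chi_j\delta)$, so that $\sum_jJ_jZ=Z$. The symbol of $\bP$ satisfies
\[
|\bP(\xi)-\bP(\xi')|\le C\frac{1+|\xi-\xi'|}{1+|\xi'|}.
\]
Hence $[\bP,\chi_j]$ maps $X^s$ into $X^{s+1}$ for every $s$. Write $\simeq$ for equality
up to terms bounded in $\cY^0$ by $C\|Z\|_{\cY^1}$. Leibniz' rule then gives
\[
J_j\cL_{d^*}Z\simeq\cL_{d^*}(\chi_jZ)=\cL_{b_j}(\chi_jZ)\simeq\cL_{b_j}J_jZ .
\]
Apply \eqref{frozen} to $J_jZ$, absorb the term $(\cL_{b_j}-\cL_{n_j})J_jZ$, and sum over
$j$. We obtain
\[
\|Z\|_{\cZ_T}\le C\big(\|Z_0\|_{\cY^0}+\|f\|_{L^1\cY^0}+\|Z\|_{L^1\cY^1}\big).
\]
The last term is at most $T^{1/2}\|Z\|_{\cZ_T}$, so it is absorbed for small $T$.
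Iteration gives the a priori estimate for every finite $T$.

For existence, replace $\Sigma_b$ by $(1-\lambda)\mu_4A+\lambda\Sigma_b$ and $\mathcal B$
by $\lambda\mathcal B$, with $0\le\lambda\le1$. The numbers $\sS-1$, $\sH$, $\sR_\perp-1$,
$\sH_\perp$ are replaced by their convex combinations with $\gamma\mu_4/2>0$. The frozen
systems therefore remain stable, and the estimate is uniform in $\lambda$. For
$\lambda=0$ one solves the Stokes equation and then a heat equation. The method of
continuity gives solvability for $\lambda=1$.\qed

\end{document}
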